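\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\d{\textup{d}}
\def\leqs{\leqslant}
\def\geqs{\geqslant}
\def\cO{\mathcal{O}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Exact asymptotics of correlations in linked-twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linked-twist map composes two shears supported on overlapping annuli of the torus. We find the asymptotics of its correlations for all $\alpha$-H\"older observables, for any annuli and any co-rotating $C^2$ twists with non-vanishing derivative. The correlation at time $n$ is $B_n/n$, where $B_n$ is an explicit periodic sequence, up to an error of order $n^{-1-\alpha}$ if $\alpha<1$ and $n^{-2}\log n$ if $\alpha=1$. Neither error term can be improved.
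\end{abstract}

\section{Introduction}\label{Intro}

When a chaotic system mixes slowly, the cause is usually a region in which orbits behave regularly for long periods. An upper bound on the decay of correlations limits the effect of such a region. It is natural to ask for more: do the regular orbits account for the correlations, and how accurately? For interval maps with a neutral fixed point, precise asymptotics go back to Sarig \cite{sarig} and Gou\"ezel \cite{gouezel}.

Linked-twist maps are a basic two-dimensional example, in which the regular orbits run alongside whole segments of periodic points. Their ergodic properties were established by Burton and Easton \cite{be}, Wojtkowski \cite{woj} and Przytycki \cite{prz}, and they are widely used to model fluid mixing \cite{sow}. Springham and Sturman \cite{ss} obtained the bound $\cO(1/n)$ for H\"older observables when the twists are linear, and left the nonlinear case open. In \cite{ss2} they computed the contribution of the unmixed region near the boundary, which has order $1/n$. To deduce an asymptotic formula one must show that all other orbits contribute less, and the upper bound does not give this.

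Vaienti and Zhang \cite{vz} developed a coupling scheme which gives asymptotics for observables supported in an inducing set, and applied it to the map of \cite{ss}. Bruin, Melbourne and Terhesiu \cite{bmt} proved results of this type for a general class of systems including billiards. For such observables the leading term is a multiple of the product of the means. We know of no earlier asymptotic formula for general H\"older observables of a linked-twist map, nor of any rate for nonlinear twists. In this paper we provide both.

Let $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$, fix $0<a,b<1$, and put
$$
P=\mathbb{S}^1\times[0,b],\quad Q=[0,a]\times\mathbb{S}^1,\quad R=P\cup Q,\quad S=P\cap Q.
$$
Let $f\in C^2[0,b]$ and $g\in C^2[0,a]$ have strictly positive derivatives, with $f(0)=g(0)=0$ and $f(b),g(a)\in\mathbb{N}$. The twists
$$
F(x,y)=(x+f(y),y)\ \text{ on }P,\qquad G(x,y)=(x,y+g(x))\ \text{ on }Q
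$$
are extended by the identity to $R$. The \emph{co-rotating linked-twist map} $H=G\circ F$ preserves the area $\mu$ on $R$, which we normalise by dividing by $|R|=a+b-ab$.

For $0<\alpha\leqs1$ let $\mathcal{H}_\alpha$ be the space of real $\alpha$-H\"older functions on $R$, with its usual norm $\|\cdot\|_\alpha$. Correlations are unchanged by subtracting constants, so we consider observables of zero mean, for which
$$
C_n(\vphi,\psi)=\int_R(\vphi\circ H^n)\,\psi\,\d\mu .
$$
The points which feel only one twist up to time $n$ form the set
$$
E_n=\{z\in P:F^tz\notin S\text{ for }0\leqs t\leqs n\}\cup\{z\in Q:G^tz\notin S\text{ for }0\leqs t\leqs n\}.
$$

Call a height $y_*\in[0,b]$ \emph{resonant} if $f(y_*)=p/q$ in lowest terms with $qa<1$. There are finitely many such heights, and they include $0$ and $b$. At each of them, the $q$ segments $\big((a,1/q)+r/q\big)\times\{y_*\}$ consist of periodic points which never enter $S$. Let $\Delta(y_*)$ be the square $\{a<s,t<1/q\}$, restricted to $s<t$ if $y_*=0$ and to $s>t$ if $y_*=b$. Define
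$$
B^F_n(\vphi,\psi)=\frac1{|R|}\sum_{y_*}\frac1{f'(y_*)}\sum_{r=0}^{q-1}\iint_{\Delta(y_*)}\psi\Big(s+\frac rq,y_*\Big)\,\vphi\Big(t+\frac{r+np}q,y_*\Big)\,\d s\,\d t .
$$
Resonant abscissae $x_*$ and the form $B_n^G$ are defined by exchanging $x$ with $y$, $a$ with $b$, and $f$ with $g$. The sum $B_n=B_n^F+B_n^G$ is periodic in $n$. Our main result is as follows.

\begin{theo}\label{thm:main}
If $\vphi,\psi\in\mathcal{H}_\alpha$ have zero mean then
\begin{equation}\label{eq:main1}
C_n(\vphi,\psi)=\int_{E_n}(\vphi\circ H^n)\,\psi\,\d\mu+\cO(n^{-2}\log n),
\end{equation}
and
\begin{equation}\label{eq:main2}
C_n(\vphi,\psi)=\frac{B_n(\vphi,\psi)}{n}+
\begin{cases}\cO(n^{-1-\alpha})&\text{if }\alpha<1,\\ \cO(n^{-2}\log n)&\text{if }\alpha=1.\end{cases}
\end{equation}
The implied constants are at most $C(H,\alpha)\|\vphi\|_\alpha\|\psi\|_\alpha$. For every $H$ and every $\alpha$, both statements become false if $\cO$ is replaced by $o$.
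\end{theo}

The map studied in \cite{ss} has $a=b=1/2$, $f(y)=2y$ and $g(x)=2x$, rescaled to a torus of side $2$. In those coordinates $\partial R$ consists of four unit segments $\gamma$. Parametrising each in the direction of the nearby drift, we obtain
$$
\lim_{n\to\infty}nC_n(\vphi,\psi)=\frac16\sum_\gamma\iint_{0<s<t<1}\psi(\gamma(s))\,\vphi(\gamma(t))\,\d s\,\d t .
$$
In particular $nC_n(\psi,\psi)\to\frac1{12}\sum_\gamma(\int_\gamma\psi)^2$. So autocorrelations have exact order $1/n$ if and only if $\psi$ has non-zero average on some boundary segment.

For narrower annuli $nC_n$ need not converge. If $a<1/2$, take $\vphi=\psi$ to be a small bump centred on a segment of period two, minus a bump in $S$. Then $B_n$ is positive for even $n$ and zero for odd $n$. Interior periodic segments are familiar from the counter-rotating case \cite{prz,mh}.

Section~\ref{Background} describes the method and its origins. In Section~\ref{Partition} we introduce an induced map and study its partition. We estimate its expansion in Section~\ref{Expansion} and construct a coupling in Section~\ref{Coupling}. Theorem~\ref{thm:main} is proved in Section~\ref{Proof}, and Section~\ref{Others} records what remains open. Two computations involving a single twist are deferred to the appendix.

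\section{Renewal and coupling in hyperbolic systems}\label{Background}

The proof in \cite{ss} uses the inducing scheme of Markarian \cite{markarian} and Chernov and Zhang \cite{cz}. We also induce, but we build no tower. Instead we couple \emph{standard pairs}, which are measures carried by unstable curves, following Young \cite{young} and Chernov and Dolgopyat \cite{cd}. The growth estimate is of the type introduced by Chernov \cite{chernov}. Its proof refines the observation in \cite{ss} that long returns are isolated.

The key fact is that two standard pairs lose memory of their difference at the rate
$$
\omega(t)=(t+2)^{-2}\log(t+2),
$$
which is much faster than the decay of correlations. We prove this by prescribing in advance the mass to be coupled at each time, an idea related to that of Korepanov, Kosloff and Melbourne \cite{kkm}. We then sort points by their first entry to the inducing set, as in operator renewal theory \cite{sarig,gouezel,bmt}. No result from these papers is assumed.

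\subsection*{Notation}

The constants $C>0$ and $\theta\in(0,1)$ depend only on $H$ and $\alpha$, and may change from line to line. We write $\asymp$ for comparability up to such constants, $\nu(\vphi)$ for $\int\vphi\,\d\nu$, and $|(x,y)|=|x|+|y|$. Put
$$
c=\min\{1,\inf f',\inf g'\},\qquad\Lambda=1+c^2 .
$$

\subsection*{Order}

Extend $f$ to a continuous non-decreasing function on $\mathbb{R}$, constant on $[b,1]$, with $f(y+1)=f(y)+f(b)$. Extend $g$ likewise. This lifts $F$, $G$ and $H$ to Lipschitz homeomorphisms of $\mathbb{R}^2$, for which we keep the same names. Write $z\leqs z'$ if the inequality holds in both coordinates. Call $z$ and $z'$ \emph{opposed} if $(x-x')(y-y')\leqs0$. Monotonicity of $f$ gives the following.
\begin{itemize}
\item[(O1)] If $z\leqs z'$ then $Fz'-Fz\geqs z'-z$. In particular $F$ preserves order.
\item[(O2)] If $Fz$ and $Fz'$ are opposed then so are $z$ and $z'$, and $F$ reduces their horizontal distance by exactly $|f(y)-f(y')|$.
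\end{itemize}
The same holds for $G$, with the coordinates exchanged. These two properties will take the place of stable manifolds and their absolute continuity.

\section{The partition of the induced map}\label{Partition}

Let $F_S$, $G_S$ and $H_S=G_S\circ F_S$ be the first return maps to $S$. We call an application of $F_S$ or $G_S$ a \emph{step}, and its return time the \emph{duration} of the step. If the two steps of $H_S$ have durations $j$ and $k$, the return time under $H$ is $j+k-1$.

Write $H_S(x,y)=(x_1,y_1)$. The derivative of $H_S$ sends a vector $(\sigma,1)$ with $\sigma\geqs0$ to $J\cdot(\sigma_1,1)$, where
\begin{equation}\label{eq:J}
J=1+kg'(x_1)\big(\sigma+jf'(y)\big)\geqs1+c^2jk,\qquad
0<\sigma_1=\frac{\sigma+jf'(y)}J\leqs\frac1{ck}.
\end{equation}

The following lemma is proved in Appendix~\ref{app}. It has obvious analogues for $G$, $F^{-1}$ and $G^{-1}$.

\begin{lemma}[Short and long steps]\label{lem:steps}
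Outside any neighbourhood of the resonant heights, points of $P$ enter $S$ within a bounded number of iterates of $F$. Suppose instead that $(x,y)\in S$, that $y$ is close to a resonant height $y_*$, and that $\eps=f(y)-p/q\neq0$.
\begin{enumerate}
\item[(i)] If $x+q\eps\in[0,a]$ then $F_S(x,y)=(x+q\eps,y)$, with duration $q$. We call this step \emph{short}.
\item[(ii)] Otherwise the step is \emph{long}. Its duration is $(1/q-a)/|\eps|+\cO(1)$. If $\eps>0$, it starts within $q|\eps|$ of the side $x=a$ and ends within $q|\eps|$ of the side $x=0$. If $\eps<0$ the sides are exchanged.
\end{enumerate}
\end{lemma}

Let $\Sigma\subset S$ be the finite set of points with both coordinates resonant, and let $d(z)$ be the distance from $z$ to $\Sigma$. By Lemma~\ref{lem:steps}, a step of large duration starts close to $\Sigma$. Moreover, near $\Sigma$ each step, forward or backward, changes $d$ by a bounded factor.

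Fix a small $\delta>0$. The \emph{grid} consists of those lines $x=x_*$, $x=x_*\pm\delta$, $y=y_*$, $y=y_*\pm\delta$ which meet $[0,a]\times[0,b]$, together with their integer translates. It divides the plane into open rectangles, called \emph{cells}. Let $U$ be the union of the cells of $S$ with a vertex in $\Sigma$, and let $M$ be the union of the other cells of $S$. We induce on $M$, and ignore orbits which meet the grid.

Let $\tau$ be the first return time to $M$ under $H$. The \emph{passage} of $z\in M$ is its orbit up to time $\tau$. Its \emph{symbol} $w$ is the list of cells of the plane containing
$$
z,\ Fz,\ Hz,\ FHz,\ \dots,\ H^\tau z,
$$
where $z$ is lifted to the unit square. The symbol determines the return time $\tau(w)$. Let $\lambda_w$ be the infimum of the second component of $DH^{\tau(w)}(z)(\sigma,1)$, over points $z$ with symbol $w$ and $0\leqs\sigma\leqs1/c$.

\begin{prop}\label{prop:symbols}
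\begin{enumerate}
\item[(a)] At most $Cm$ symbols have $\tau(w)\leqs m$.
\item[(b)] Every symbol has $\lambda_w\geqs\Lambda$ and $\lambda_w\geqs\tau(w)^3/C$.
\item[(c)] A passage contains at most one long step, and spends at most $C\log\lambda_w$ iterates outside it.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the passage consists of $r$ iterates of $H_S$. By \eqref{eq:J} we have $\lambda_w\geqs\Lambda^r$. If $r=1$ then both steps have bounded duration, since $d\geqs\delta$ on $M$. This accounts for finitely many symbols.

Let $r\geqs2$. The intermediate $H_S$-iterates lie in $U$. Hence all steps begin and end within $\cO(\delta)$ of $\Sigma$, and $d\asymp\delta$ at both ends of the passage. From here on constants may depend on $\delta$. Write a point near $\zeta\in\Sigma$ as $\zeta+(u,v)$. Call it \emph{incoming} if $uv<0$ and \emph{outgoing} if $uv>0$.

A short $F$-step replaces $u$ by $u+A_1v(1+\cO(v))$, where $A_1=qf'(y_*)>0$. By Lemma~\ref{lem:steps}, the step from an outgoing point is short and leads to an outgoing point. The step from an incoming point is of one of two kinds. Either it is short and leads to an incoming point, or it is a \emph{turn}, meaning that it is long or changes the sign of $u$. A turn leads to an outgoing point, and $|u|\leqs C|v|$ both before and after it. The same applies to $G$-steps, with a constant $A_2>0$. So a passage consists of an incoming phase, at most one turn, and an outgoing phase. Since short steps have bounded duration, this proves (c).

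In the outgoing phase $H_S$ multiplies $(|u|,|v|)$ by a matrix which agrees, up to a factor $1+\cO(d)$ in each entry, with
$$
\begin{pmatrix}1&A_1\\A_2&1+A_1A_2\end{pmatrix}.
$$
The derivative $DH_S$ has this form in both phases. In the incoming phase $H_S^{-1}$ acts on $(|u|,|v|)$ in the same way, with the diagonal entries exchanged. In each phase $d$ varies geometrically, so the product of the error factors is bounded.

Let $\lambda_\zeta>1$ be the leading eigenvalue of the matrix. It follows that $n$ iterates within a phase multiply positive tangent vectors in norm by $\asymp\lambda_\zeta^n$. They multiply $d$ by $\asymp\lambda_\zeta^{-n}$ in the incoming phase, and by $\asymp\lambda_\zeta^{n}$ in the outgoing phase.

If there is no turn, $r$ is therefore bounded. Otherwise let $s$ be the value of $d$ at the turn. Each phase then lasts $\log(1/s)/\log\lambda_\zeta+\cO(1)$ iterates, for the relevant $\zeta$, and expands tangent vectors by $\asymp1/s$. If the turn is long, its duration is $\asymp1/s$, and by \eqref{eq:J} it contributes a further expansion of at least $1/(Cs)$. In this case $\tau\asymp1/s$ and the total expansion is at least $s^{-3}/C$. If there is no long step then $\tau\leqs Cr$, and $\lambda_w\geqs\Lambda^r$ suffices. This proves (b).

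Up to boundedly many choices of end cells, points of $\Sigma$, quadrants and type of turn, a symbol is determined by the lengths of the two phases and the duration of the turn. If the turn is long, its duration determines both lengths up to $\cO(1)$. If it is short, the first length determines the second up to $\cO(1)$. This proves (a).
\end{proof}

From (a) and (b) we obtain
\begin{equation}\label{eq:sums}
\sum_{\tau(w)>m}\frac1{\lambda_w}\leqs\frac C{(m+1)^2},\qquad
\sum_{\tau(w)>m}\frac{\log\lambda_w}{\lambda_w}\leqs C\omega(m),\qquad
\sum_w\frac1{\sqrt{\lambda_w}}<\infty .
\end{equation}
The proof also shows that an orbit which avoids the grid and never enters $M$ is eventually incoming for ever, and so converges to $\Sigma$ under $H_S$. By Poincar\'e recurrence such orbits form a null set. Hence the sets $H^t(M\cap\{\tau>t\})$, $t\geqs0$, partition $R$ up to a null set.

\section{Local expansion and standard pairs}\label{Expansion}

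A \emph{standard pair} $\ell$ consists of a graph $x=h(y)$ over an open interval $I$, contained in one cell of $M$, and a probability density $\rho$ on $I$, such that
$$
0\leqs h'\leqs1/c,\qquad|h''|\leqs K,\qquad|\log\rho(y)-\log\rho(y')|\leqs D|y-y'|^\alpha .
$$
We identify $\ell$ with the measure $\rho\,\d y$ on the graph, and put $V(\ell)=1/|I|\geqs1$. Note that $e^{-D}\leqs|I|\rho\leqs e^D$.

To choose $K$ and $D$, regard $\sigma_1$ and $\log J$ in \eqref{eq:J} as functions of $(\sigma,y,x_1)$. Then
\begin{equation}\label{eq:partials}
\begin{gathered}
\partial_\sigma\sigma_1=J^{-2},\qquad\partial_y\sigma_1=jf''J^{-2},\qquad\partial_{x_1}\sigma_1=-kg''\sigma_1^2,\\
|\partial_\sigma\log J|\leqs1/c,\qquad|\partial_y\log J|\leqs|f''|/c,\qquad|\partial_{x_1}\log J|\leqs|g''|/c,
\end{gathered}
\end{equation}
and all of these are bounded uniformly in $j$ and $k$. So a branch of $H_S$ replaces the bound $K$ by $\Lambda^{-3}K+C$. Also $\log J$ is uniformly Lipschitz in $y_1$, so $D$ is replaced by $\Lambda^{-\alpha}D+C$, with $C$ now depending on $K$. We fix $K$ and then $D$ so that the new bounds are at most $K$ and $D-1$.

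For a word $w=w_1\dots w_n$ of symbols put $\tau(w)=\sum\tau(w_i)$ and $\lambda_w=\prod\lambda_{w_i}$. Let $I_w\subset I$ be the set of points of $\ell$ whose first $n$ symbols are $w$. By (O1) it is an interval. For each $n$ these intervals cover all but a countable subset of $I$. Indeed, each iterate crosses each grid line at most once, and by expansion at most one point follows any given infinite itinerary.

Put $p_w=\ell(I_w)$. The normalised image of $\ell|_{I_w}$ under $H^{\tau(w)}$ is a standard pair $\ell_w$, and
\begin{equation}\label{eq:pV}
p_wV(\ell_w)\leqs e^DV(\ell)/\lambda_w .
\end{equation}
Choosing a point according to $\ell$ and reading its symbols thus defines a Markov chain of standard pairs $\ell_0=\ell,\ell_1,\ell_2,\dots$. Let $t_n$ be the total return time of the first $n$ symbols. Call a pair \emph{good} if $V\leqs V_0$, for a large constant $V_0$ chosen in the next proof.

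\begin{theo}\label{thm:growth}
For every standard pair $\ell$ and all $m,n\geqs1$:
\begin{enumerate}
\item[(a)] $\bE V(\ell_n)\leqs CV(\ell)$;
\item[(b)] $\bP(\text{none of }\ell_0,\dots,\ell_n\text{ is good})\leqs C\theta^nV(\ell)$;
\item[(c)] $\bP(t_n>m)\leqs CV(\ell)(nm^{-2}+n^6m^{-4})$.
\end{enumerate}
\end{theo}

\begin{proof}
We first find $N$ such that, whenever $|I|$ is small enough,
\begin{equation}\label{eq:onestep}
\sum_{|w|=N,\ I_w\neq\emptyset}\lambda_w^{-1}\leqs e^{-D}/4 .
\end{equation}
A word with $\tau(w)>m$ contains a symbol with return time above $m/N$. By \eqref{eq:sums}, such words contribute at most $C^Nm^{-2}$.

If $|I|$ is small in terms of $m$, each of the first $2m$ applications of $F$ or $G$ cuts the curve at most once, since it changes only one coordinate. So for $t\leqs m$ at most $2t+1$ words of length $N$ with $\tau(w)\leqs t$ occur. In order of increasing $\tau$, the $i$th such word has $\tau(w)\geqs i/3$. Proposition~\ref{prop:symbols}(b) gives both $\lambda_w\geqs\Lambda^N$ and $\lambda_w\geqs(\tau(w)/N)^3/C$. Taking the geometric mean, the words with $\tau(w)\leqs m$ contribute at most
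$$
C\Lambda^{-N/2}N^{3/2}\sum_{i\geqs1}i^{-3/2}.
$$
We obtain \eqref{eq:onestep} by choosing $N$, then $m$, then the bound on $|I|$.

For longer intervals $V(\ell)$ is bounded, and we use \eqref{eq:sums} and \eqref{eq:pV}. Thus in all cases
$$
\bE V(\ell_N)\leqs V(\ell)/4+C_1,\qquad\bE V(\ell_1)\leqs CV(\ell),
$$
which gives (a). Take $V_0\geqs4C_1$, large enough that good pairs exist. Then $\bE V(\ell_N)\leqs V(\ell)/2$ whenever $\ell$ is not good. Iterating this, and using $V\geqs1$, gives (b).

If $t_n>m$, then either one return time exceeds $m/2$ or two exceed $m/(2n)$. By \eqref{eq:sums} and \eqref{eq:pV},
$$
\bE\big[V(\ell_1);\,t_1>s\big]\leqs CV(\ell)s^{-2}.
$$
Applying this once or twice, together with (a) and the Markov property, gives (c).
\end{proof}

We need two further definitions. A \emph{renewal} of a finite measure $\nu$ is a countable decomposition $\nu=\sum\kappa_i\nu_i$, with weights $\kappa_i\geqs0$ and \emph{times} $s_i\geqs1$, such that each $H^{s_i}_*\nu_i$ is a good pair. Its \emph{tail} is the function $m\mapsto\sum_{s_i>m}\kappa_i$.

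A \emph{trimming} of $\ell$ is a sequence of measures $\ell=\nu^0\geqs\nu^1\geqs\cdots$ such that, on each $I_w$ with $|w|=n$, the measure $\nu^n$ is a constant multiple of the restriction of $\ell$ to an interval. We write $\nu^\infty$ for its limit. The mass \emph{lost at stage} $n$ is that of $\nu^{n-1}-\nu^n$.

\begin{lemma}[Recovery]\label{lem:recovery}
If a trimming of $\ell$ loses mass at most $C'\theta^n$ at stage $n$, then $\ell-\nu^\infty$ has a renewal with tail at most $C''V(\ell)\omega$, where $C''$ depends on $C'$ and $\theta$. In particular, $\ell$ itself has a renewal with tail at most $CV(\ell)\omega$.
\end{lemma}

\begin{proof}
On $I_w$, with $|w|=n$, the measure $\nu^{n-1}-\nu^n$ is a sum of at most three restrictions of $\ell$ to intervals, with coefficients at most $1$. Under $H^{\tau(w)}$ each becomes a multiple of a standard pair, for which the product of mass and $V$ is at most $e^Dp_wV(\ell_w)$. By Theorem~\ref{thm:growth}(a), these products sum to at most $CV(\ell)$ for each $n$. Run the chain from each of these pairs until it is first good. This defines the renewal.

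By Theorem~\ref{thm:growth}(b), the mass which needs more than $2k$ symbols in total is at most
$$
\sum_{n>k}C'\theta^n+Ck\theta^kV(\ell).
$$
Of the rest, the mass with time exceeding $m$ is at most $\bP(t_{2k}>m)$. Take $k$ to be a large multiple of $\log(m+2)$ and apply Theorem~\ref{thm:growth}(c). For the last statement take $\nu^1=0$.
\end{proof}

\section{The coupling property}\label{Coupling}

The aim of this section is to couple a definite part of any two good pairs, even if one of them is delayed.

\begin{theo}\label{thm:coupling}
For each $A\in\mathbb{N}$ there are $\eta>0$ and $C_A$ with the following property. If $\ell^1,\ell^2$ are good and $0\leqs s\leqs A$, there are measures $\nu_i\leqs\ell^i$ of mass $\eta$ such that each $\ell^i-\nu_i$ has a renewal with tail at most $C_A\omega$, and
$$
|\nu_1(\vphi\circ H^n)-\nu_2(\vphi\circ H^{n+s})|\leqs C_A\|\vphi\|_\alpha\,\omega(n)\qquad(n\geqs0,\ \vphi\in\mathcal{H}_\alpha).
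$$
\end{theo}

We first treat pairs which are already close. Call $\ell^1$ and $\ell^2$ \emph{twins} if they lie in the same cell and over the same interval $I$, with $|I|\leqs\eta_0$ and $\|h^1-h^2\|_{C^1}\leqs|I|^4$. The small constant $\eta_0$ is chosen in the next proof.

\begin{lemma}[Matching]\label{lem:match}
Twins have trimmings which lose mass at most $C\theta^n$ at stage $n$, and whose limits have equal mass, at least $1/2$. Moreover
$$
|\nu^\infty_1(\vphi\circ H^n)-\nu^\infty_2(\vphi\circ H^n)|\leqs C|I|^{-1}\|\vphi\|_\alpha\,\omega(n).
$$
\end{lemma}

\begin{proof}
Put $\eps=|I|^4$. We define recursively, for each word $w$, an interval $Y_w$, a weight $\kappa_w$, and two standard pairs $\tilde\ell^i_w=(h^i_w,\rho^i_w)$ over $Y_w$. For the empty word these are $I$, $1$ and $\ell^i$.

Given a further symbol $w'$, let $Y_{ww'}$ be the set of ordinates common to the two $w'$-images of the $\tilde\ell_w^i$. Let $\tilde\ell^i_{ww'}$ be the normalised restrictions of those images to $Y_{ww'}$. Let $p^i_{w'}$ be the $\tilde\ell^i_w$-measure of the preimage of $Y_{ww'}$, and set
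$$
\kappa_{ww'}=\kappa_w\min\{p^1_{w'},p^2_{w'}\}.
$$
Words with $Y_w$ empty are discarded. Pulling back the measures $\kappa_w\tilde\ell^i_w$ with $|w|=n$ defines $\nu_i^n$. These are trimmings, and they give equal mass to each word.

\emph{The pairs remain close.} Let $w$ have length $n$ and consist of $r\geqs n$ iterates of $H_S$. For $y\in Y_w$, consider the two $H_S$-orbits $(x^i_k,y^i_k)$, $0\leqs k\leqs r$, which start on the given curves and end at ordinate $y$. Write $\Delta$ for differences between them. By (O2) the orbits are opposed at all times, and
\begin{equation}\label{eq:opposed}
|\Delta x_k|\geqs|\Delta x_{k+1}|+c|\Delta y_k|,\qquad|\Delta y_k|\geqs c|\Delta x_{k+1}|.
\end{equation}
As the $h^i$ are non-decreasing, $|\Delta x_0|\leqs\eps$. Hence $|\Delta x_k|\leqs\eps\Lambda^{-k}$ and $|\Delta y_k|\leqs C\eps\Lambda^{-k}$. In particular
$$
|h^1_w-h^2_w|\leqs\eps_n:=\eps\Lambda^{-n}.
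$$
By \eqref{eq:partials} the slopes satisfy $|\Delta\sigma_{k+1}|\leqs\Lambda^{-2}|\Delta\sigma_k|+C\eps\Lambda^{-k}$, and $|\Delta\sigma_0|\leqs C\eps$. So $|\Delta\sigma_k|$ and $|\Delta\log J_k|$ are at most $C\eps\Lambda^{-k}$. Now
$$
\log\rho^i_w(y)=\text{const}+\log\rho^i(y^i_0)-\sum_{k<r}\log J^i_k .
$$
As $y$ varies, $\log\rho^i(y_0^i)$ oscillates by at most $D\min\{|I|,\Lambda^{-r}\}^\alpha$, and $\log J^i_k$ by at most $C\Lambda^{k-r}$. Thus $\Delta\log J_k$ oscillates by at most
$$
C\min\{\eps\Lambda^{-k},\Lambda^{k-r}\}\leqs C\eps^{1/2}\Lambda^{-r/2}.
$$
Since both densities have integral $1$, we conclude that
$$
|\log(\rho^1_w/\rho^2_w)|\leqs\beta_n:=C|I|^{\alpha/2}\theta^n .
$$

\emph{Little mass is lost.} Let $z^i(y)=(h^i_w(y),y)$ and $\xi=\eps_n/c$. Whenever $y\pm\xi\in Y_w$ we have
$$
Fz^1(y-\xi)\leqs Fz^2(y)\leqs Fz^1(y+\xi),
$$
and likewise with the two curves exchanged. By (O1) these inequalities persist at all later times. Since cells are rectangles, if $z^1(y\pm\xi)$ both have symbol $w'$ then so does $z^2(y)$, and its final ordinate lies between theirs.

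Take the interval on which $z^1$ has symbol $w'$, and remove length $2\xi$ from each end. By the last remark, applied in both directions, what remains lies in both preimages of $Y_{ww'}$. The original interval has length at most $1/\lambda_{w'}$. Therefore, by \eqref{eq:sums},
$$
1-\sum_{w'}\min_ip^i_{w'}\leqs\beta_n+\frac{e^D}{|Y_w|}\sum_{w'}\min\{\lambda_{w'}^{-1},4\xi\}\leqs\beta_n+\frac{C\eps_n^{1/2}}{|Y_w|}.
$$
Also $\kappa_w/|Y_w|\leqs e^Dp_wV(\ell^1_w)$, where $p_w$ refers to $\ell^1$. By Theorem~\ref{thm:growth}(a), the loss at stage $n+1$ is at most
$$
\beta_n+C\eps_n^{1/2}/|I|\leqs C|I|^{\alpha/2}\theta^n .
$$
The total loss is at most $1/2$ if $\eta_0$ is small.

\emph{The limits are asymptotic.} The two limits induce the same measure on infinite sequences of symbols, and such a sequence determines at most one point of each curve. This pairs the points of $\nu^\infty_1$ with those of $\nu^\infty_2$ in a measure-preserving way. Paired points visit the same cells. They are opposed at all times, for otherwise their vertical distance would grow without bound. By \eqref{eq:opposed} and (O2), their distance is at most $C\Lambda^{-k}$ at all times after $t_k$. The difference of the two integrals is therefore at most
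$$
C\|\vphi\|_\alpha\big(\Lambda^{-\alpha k}+\bP(t_k>n)\big).
$$
Take $k$ to be a large multiple of $\log(n+2)$ and use Theorem~\ref{thm:growth}(c).
\end{proof}

Next we show that any two good pairs produce twins.

\begin{lemma}[Meeting]\label{lem:meet}
For each $A\in\mathbb{N}$ there are $n_1$ and $\eta_1>0$ with the following property. If $\ell^1,\ell^2$ are good and $0\leqs s\leqs A$, there are words with $\tau(w^1)=n_1$ and $\tau(w^2)=n_1+s$, and subintervals of the $I_{w^i}$ of $\ell^i$-measure at least $\eta_1$, whose normalised images are twins over an interval of length at least $\eta_1$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$, but not on the pairs.

Fix a closed rectangle $M_0$ with non-empty interior inside a cell of $M$. By Birkhoff's theorem and the Borel--Cantelli lemma, there are a point $z_*$ and $\eta_2>0$ such that the orbit of $z_*$ visits $M_0$ with positive frequency, and $H^tz_*$ is at distance at least $\eta_2(t+1)^{-2}$ from the grid for all $t\geqs0$. Choose $\kappa>0$ such that $M_0$ is at distance at least $2\kappa$ from $\partial S$.

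We record a consequence of (O2). Suppose that $|z-z'|\leqs C$ and that $H^nz$ and $H^nz'$ are opposed. Then $d_t=|H^tz-H^tz'|$ is non-increasing for $t\leqs n$. Suppose also that $0<t<n$ and that $H^tz$ is within $\kappa$ of $M_0$ on the torus. Considering the applications of $G$ just before time $t$ and of $F$ just after it, we get
\begin{equation}\label{eq:contract}
d_{t+1}\leqs d_{t-1}-c\min\{d_t,\kappa\},\qquad\text{and so}\qquad d_{t+1}\leqs\theta d_{t-1}.
\end{equation}

Consider the curve of a good pair. On the set $\{t_k\leqs n\}$, the ordinate of its $n$th lifted image has derivative at least $\Lambda^k$. For large $n$ this set has length at least $e^{-D}/(2V_0)$, by Theorem~\ref{thm:growth}(c). So after a bounded time the image has vertical extent above $3$, and one iterate later its horizontal extent is above $3$ as well. By (O1), there is $n_0$ such that both extents exceed $3$ at all times $n\geqs n_0$.

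Let $\Gamma^1$ and $\Gamma^2$ be the images of our two curves at times $n_0$ and $n_0+s$. Their diameters are bounded. After integer translations, each runs from a point $\leqs z_*-(1,1)$ to a point $\geqs z_*+(1,1)$. By (O1), $H^n\Gamma^i$ is in the same position relative to $H^nz_*$ for all $n\geqs0$.

Take a large $n$ with $H^nz_*\in M_0$, and choose $z^i\in\Gamma^i$ so that $H^nz^i$ has the same ordinate as $H^nz_*$. By \eqref{eq:contract},
$$
|H^tz^i-H^tz_*|\leqs C\theta^t\qquad(0\leqs t\leqs n).
$$
Let $\gamma^i$ be the arc of $H^n\Gamma^i$ within distance $n^{-3}$ of $H^nz^i$. By (O1), $H^{t-n}\gamma^i$ lies within $C\theta^t+n^{-3}$ of $H^tz_*$. So there is $t_0$, independent of $n$, such that for $t_0\leqs t\leqs n$ this arc lies in the cell of $H^tz_*$ and within $\kappa$ of that point. The intermediate images under $F$ also avoid the grid, since they take one coordinate from each neighbouring time.

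Hence $\gamma^i$ can have been cut by the grid only during the first $n_0+A+t_0$ iterates of the original curve. It therefore consists of a bounded number of pieces. Each is the image of a subinterval of some $I_w$, and so is a graph with $0\leqs h'\leqs1/c$ and $|h''|\leqs K$. We can thus find an interval $I$, with $|I|\asymp n^{-3}$, over which each $\gamma^i$ has a single piece $x=h^i(y)$.

Points of these two pieces with equal ordinates are opposed, so \eqref{eq:contract} gives $|h^1-h^2|\leqs C\theta^n$. Since the second derivatives are bounded, $\|h^1-h^2\|_{C^1}\leqs Cn^3\theta^{n/2}$. For a fixed large $n$ the pieces are twins. Put $n_1=n_0+n$. The preimages of the pieces have measure bounded below, because $H^{n_1+s}$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
At the first stage, trim $\ell^i$ to $\eta_1$ times its normalised restriction to the interval of Lemma~\ref{lem:meet}. Remove nothing more until the word $w^i$ is complete, and then follow the trimming of Lemma~\ref{lem:match}. Multiply all stages after $\nu^0$ by a constant at most $1$, so that the limits $\nu_i$ have mass exactly $\eta=\eta_1/2$.

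The loss at stage $n$ is at most $C_A\theta^n$, so Lemma~\ref{lem:recovery} provides the renewals. The final estimate is trivial for $n<n_1$, and otherwise follows from Lemma~\ref{lem:match}.
\end{proof}

\section{Proof of the main result}\label{Proof}

Fix a good pair $\ell_*$. We begin with the loss of memory announced in Section~\ref{Background}.

\begin{theo}\label{thm:memory}
For every standard pair $\ell$, every $\vphi\in\mathcal{H}_\alpha$ and every $n\geqs0$,
$$
|\ell(\vphi\circ H^n)-\ell_*(\vphi\circ H^n)|\leqs CV(\ell)\|\vphi\|_\alpha\,\omega(n).
$$
\end{theo}

\begin{proof}
Put $\nu=V(\ell)^{-1}\ell+(1-V(\ell)^{-1})\ell_*$ and $\nu'=\ell_*$. By Lemma~\ref{lem:recovery}, these measures have renewals with tail at most $C\omega$, as does every good pair. It suffices to show that they integrate $\vphi\circ H^n$ to within $C\|\vphi\|_\alpha\omega(n)$ of each other.

For $L\geqs2$ let $m_t=\omega(t/L)/\omega(0)$. Then $0\leqs m_t-m_{t+1}\leqs Cm_t/L$. Moreover, with $C$ independent of $L$ and of $A\geqs0$,
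\begin{equation}\label{eq:schedule}
\sum_{s\leqs t}m_s\,\omega(t-s+A)\leqs Cm_t\Big(\sum_{j\geqs A}\omega(j)+\frac{\log L}L\Big).
\end{equation}
Indeed $m_s\leqs Cm_t$ if $s\geqs t/2$ or $t\leqs L$. When $t>L$, the terms with $s<t/2$ sum to at most $CL\omega(t)\leqs Cm_tL^{-1}\log L$.

We remove mass from $\nu$ and $\nu'$ in rounds $t=0,1,2,\dots$. At the start of round $t$, each has a remainder of mass $m_t$, equipped with a renewal whose times are all at least $t$. We claim that, for suitable $A$ and $L$, at most half of each remainder has time exceeding $t+A$.

Granting the claim, round $t$ is as follows. From each remainder select mass $(m_t-m_{t+1})/\eta$ with times in $[t,t+A]$, where $\eta$ is given by Theorem~\ref{thm:coupling}. This is possible if $L$ is large in terms of $A$. Pair off the selected components using product weights. Apply Theorem~\ref{thm:coupling} to each resulting couple of good pairs, with $s$ the difference of their times and $\ell^2$ the earlier pair. Remove the coupled parts, whose total mass on each side is $m_t-m_{t+1}$, and replace the uncoupled parts by their renewals. Finally, replace every other component whose time is exactly $t$ by its renewal from Lemma~\ref{lem:recovery}. All times are now at least $t+1$.

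We verify the claim by induction on $t$. The initial renewal has mass at most $C\omega(t+A)$ with time exceeding $t+A$. Round $s<t$ creates such mass of total at most
$$
C_A\eta^{-1}(m_s-m_{s+1})\,\omega(t-s)+Cm_s\,\omega(t-s+A).
$$
By \eqref{eq:schedule}, the sum of all these contributions is at most
$$
Cm_t\Big(\frac{C_A}{\eta L}+\sum_{j\geqs A}\omega(j)+\frac{\log L}L\Big).
$$
This is at most $m_t/2$ if we choose first $A$ and then $L$ large. The claim follows.

With $A$ and $L$ fixed, let $n\geqs A$ and stop before round $t=n-A$. By Theorem~\ref{thm:coupling} and \eqref{eq:schedule}, the two integrals differ by at most
$$
C\|\vphi\|_\alpha\Big(m_t+\sum_{s<t}(m_s-m_{s+1})\,\omega(t-s)\Big)\leqs C\|\vphi\|_\alpha m_t\leqs C\|\vphi\|_\alpha\,\omega(n).\qedhere
$$
\end{proof}

From now on $\vphi$ has zero mean and $\|\vphi\|_\alpha\leqs1$. Let $R_i$ be the set of points which first lie in $M$ at time $i\geqs0$, and let $R_{>n}=\bigcup_{i>n}R_i$. Put
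$$
u_n=\ell_*(\vphi\circ H^n),\quad\mu_i=\mu(R_i),\quad\psi_i=\int_{R_i}\psi\,\d\mu,\quad
T_n(\psi)=\int_{R_{>n}}(\vphi\circ H^n)\,\psi\,\d\mu .
$$
The set $H^iR_i$ is the image of $M\cap\{\tau>i\}$ under the return map to $M$. The points with symbol $w$ occupy area at most $1/\lambda_w$, so $\mu_i=\cO(i^{-2})$ by \eqref{eq:sums}.

\begin{lemma}\label{lem:entry}
For $\psi\in\mathcal{H}_\alpha$, of any mean, and $0\leqs i\leqs n$,
$$
\Big|\int_{R_i}(\vphi\circ H^n)\,\psi\,\d\mu-\psi_iu_{n-i}\Big|\leqs C\|\psi\|_\alpha(i+1)^{-2}\,\omega(n-i).
$$
\end{lemma}

\begin{proof}
The restriction of $\mu$ to $M$ is an integral of standard pairs $\ell$ with bounded $V$, namely the uniform measures on vertical segments crossing the cells. So the restriction of $\mu$ to $H^iR_i$ is an integral of the measures $\sum_{\tau(w)>i}p_w\ell_w$, where $w$ runs over symbols. By \eqref{eq:sums} and \eqref{eq:pV},
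$$
\sum_{\tau(w)>i}p_wV(\ell_w)\leqs C(i+1)^{-2}.
$$
By (O1), $H^{-i}$ does not increase distances along $\ell_w$. So $\psi\circ H^{-i}$ is H\"older along this curve, with constant at most $C\|\psi\|_\alpha$. After adding a large multiple of $\|\psi\|_\alpha$, its logarithm has H\"older constant at most $1$. The density of $\ell_w$ has constant $D-1$. Hence $(\psi\circ H^{-i})\ell_w$ is a linear combination of two standard pairs on the same curve, with coefficients $\cO(\|\psi\|_\alpha)$. Now apply Theorem~\ref{thm:memory}.
\end{proof}

Summing over $i$ gives
\begin{equation}\label{eq:renewal}
\int_R(\vphi\circ H^n)\,\psi\,\d\mu=T_n(\psi)+\sum_{i\leqs n}\psi_iu_{n-i}+\cO\big(\|\psi\|_\alpha\omega(n)\big).
\end{equation}
For $\psi=1$ the left side vanishes, and this determines $u_n$. We use a hat to denote the generating function of a sequence.

\begin{lemma}\label{lem:wiener}
Define $v_n$ by $\hat v=-\widehat{T(1)}/\hat\mu$. Then
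$$
u_n=v_n+\cO(\omega(n)),\qquad v_n=\cO(1/n),\qquad v_n-v_{n-1}=\cO(n^{-2}).
$$
\end{lemma}

\begin{proof}
We have $\hat\mu(1)=1$ and $(1-z)\hat\mu(z)=\int_M(1-z^\tau)\,\d\mu$. Lemma~\ref{lem:meet} with $s=1$ shows that the return times $\tau(w)$ have greatest common divisor $1$. So $\hat\mu$ has no zero in the closed unit disc. By Wiener's theorem, the reciprocal of such an absolutely convergent power series is absolutely convergent. Write $1/\hat\mu=\hat\xi$.

The bound $\xi_n=\cO(n^{-2})$ is classical \cite{rogozin}, and we recall a proof. Differentiating $1/\hat\mu$ gives
$$
n\xi_n=-\sum_{i+j+k=n}\xi_i\,\xi_j\,k\mu_k .
$$
Separating the terms with $k\geqs n/3$ yields
$$
|\xi_n|\leqs Cn^{-2}+Cn^{-1}\log n\,\sup_{i\geqs n/3}|\xi_i| .
$$
Three applications of this inequality give the bound.

Next, $T_n(1)$ is the integral of $\vphi$ over $H^nR_{>n}$, the set of points $z$ with $z,H^{-1}z,\dots,H^{-n}z\notin M$. These sets decrease with $n$. Hence $T_n(1)=\cO(1/n)$ and $|T_n(1)-T_{n-1}(1)|\leqs\mu_n$. Convolution with $\xi$ preserves each of the bounds $\cO(1/n)$, $\cO(n^{-2})$ and $\cO(\omega(n))$. The lemma now follows from \eqref{eq:renewal} with $\psi=1$.
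\end{proof}

\begin{lemma}\label{lem:trapped}
We have $E_n\subset R_{>n}$ and $\mu(R_{>n}\setminus E_n)=\cO(\omega(n))$.
\end{lemma}

\begin{proof}
The inclusion is clear. Almost every point of $R_{>n}$ is $H^tz$ for some $z\in M$ and $0<t<\tau(z)-n$. It belongs to $E_n$ if the times $t$ and $t+n$ both lie strictly inside a long step. By Proposition~\ref{prop:symbols}(c), this fails for at most $C\log\lambda_w$ values of $t$, where $w$ is the symbol of $z$. The measure in question is therefore at most $C\sum_{\tau(w)>n}\lambda_w^{-1}\log\lambda_w$, and \eqref{eq:sums} applies.
\end{proof}

The last ingredient is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:integral}
For any $\vphi,\psi\in\mathcal{H}_\alpha$, whatever their means,
$$
\int_{E_n}(\vphi\circ H^n)\,\psi\,\d\mu=\frac{B_n(\vphi,\psi)}n+\cO\big(\|\vphi\|_\alpha\|\psi\|_\alpha n^{-1-\alpha}\big).
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
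Let $\psi$ have zero mean and $\|\psi\|_\alpha\leqs1$. By Lemma~\ref{lem:wiener} we may replace $u$ by $v$ in \eqref{eq:renewal}. The resulting sum is
$$
\sum_{i\leqs n/2}\psi_i(v_{n-i}-v_n)+v_n\sum_{i\leqs n/2}\psi_i+\sum_{n/2<i\leqs n}\psi_iv_{n-i}.
$$
Since $\psi_i=\cO(i^{-2})$, the first and third terms are $\cO(n^{-2}\log n)$. Since $\sum_i\psi_i=0$, the second is $\cO(n^{-2})$. Thus $C_n(\vphi,\psi)=T_n(\psi)+\cO(\omega(n))$. Lemma~\ref{lem:trapped} gives \eqref{eq:main1}, and Lemma~\ref{lem:integral} then gives \eqref{eq:main2}.

It remains to show that the error terms are optimal. In both examples we arrange zero means by subtracting multiples of a fixed smooth bump supported in $M$. This changes neither $B_n$ nor $T_n$, nor the integral over $E_n$.

\emph{The error $n^{-1-\alpha}$.} Let $\alpha<1$. Let $\chi\geqs0$ be a small smooth bump centred on the segment $(a,1)\times\{0\}$, and equal to $1$ near its centre. Obtain $\vphi$ from $\chi$ and $\psi$ from $y^\alpha\chi$. Then $B_n=0$. The integrand over $E_n$ is non-negative, and is at least $n^{-\alpha}/C$ on a set of area $\asymp1/n$. By \eqref{eq:main1}, $C_n\geqs n^{-1-\alpha}/C$ for large $n$.

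\emph{The error $n^{-2}\log n$.} Obtain $\vphi$ from a small non-negative smooth bump centred on the segment $(a,1)\times\{b\}$. Let $\chi\geqs0$ be a non-zero smooth function with compact support in $(a,1)$. For a large integer $N$, obtain $\psi$ from the Lipschitz function
$$
\psi^N(x,y)=\chi(x)\max\{0,1-Ny\}\qquad(0\leqs y\leqs b),
$$
extended by zero. An orbit starting in the support of $\psi^N$ runs along the lower boundary, and then stays near $(0,0)$ until it enters $M$. Thus $T_n(\psi)$, $B_n$ and the integral over $E_n$ all vanish. It suffices to show that $C_n\neq o(\omega(n))$ for some $N$.

We apply Lemmas~\ref{lem:entry} and~\ref{lem:wiener} with $\alpha=1/2$. We have $\|\psi^N\|_{1/2}\leqs CN^{1/2}$, and $\psi^N$ vanishes on $R_i$ for $i<N/C$. The bump subtracted from it has norm $\cO(1/N)$. Summing the errors gives, with $C$ independent of $N$,
\begin{equation}\label{eq:sharp}
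\Big|C_n-\sum_{i\leqs n}\psi_iv_{n-i}\Big|\leqs CN^{-1/2}\omega(n)+CN^{1/2}n^{-2}.
\end{equation}
By Lemmas~\ref{lem:trapped} and~\ref{lem:integral}, there are constants $b_1,b_2>0$, independent of $N$, such that
$$
\sum_{i>n}\psi_i\sim\frac{b_1}n,\qquad T_n(1)\sim\frac{b_2}n .
$$
As $z\uparrow1$ it follows that $\hat\psi(z)\sim-b_1(1-z)\log\frac1{1-z}$ and $\hat v(z)\sim-b_2\log\frac1{1-z}$. Hence
\begin{equation}\label{eq:abel}
\hat\psi(z)\hat v(z)\sim b_1b_2(1-z)\log^2\frac1{1-z}.
\end{equation}

Suppose that $C_n=o(\omega(n))$. By \eqref{eq:sharp}, the coefficients of $\hat\psi\hat v$ are eventually at most $CN^{-1/2}\omega(n)$ in modulus. By \eqref{eq:abel} they sum to zero. Using $1-z^n\leqs\min\{1,n(1-z)\}$, we get
$$
|\hat\psi(z)\hat v(z)|\leqs CN^{-1/2}(1-z)\log^2\frac1{1-z}
$$
for $z$ close to $1$. For large $N$ this contradicts \eqref{eq:abel}.
\end{proof}

\section{Correlations in other linked-twist maps}\label{Others}

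Theorem~\ref{thm:main} covers all widths, all positive wrapping numbers and all $C^2$ twists with positive derivative. It does not cover twists whose derivative vanishes at the boundary, as may happen in models of no-slip walls. The passage through a corner of $S$ is then no longer hyperbolic, and Proposition~\ref{prop:symbols} would have to be replaced.

Nor does it cover counter-rotating twists, for which the Bernoulli property is known over a large range of parameters \cite{prz,mh}. There the order property (O1) fails, and one long step can be followed at once by another. Orbits can then travel from one boundary segment to the next, so we expect the leading term to involve more than the set $E_n$. We have no result in this case, nor for linked twists on planar annuli.

\appendix

\section{Orbits of a single twist}\label{app}

Let $y$ be close to a resonant height $y_*$, and put $\eps=f(y)-p/q$. Then
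\begin{equation}\label{eq:slow}
F^t(x,y)=(x+t\eps+tp/q,\ y).
\end{equation}
This point lies in $S$ precisely when the slow variable $x+t\eps$ lies in $[0,a]+m/q$ for some integer $m\equiv-tp\pmod q$. So the orbit avoids $S$ while the slow variable is in one of the gaps $(a,1/q)+\mathbb{Z}/q$. It meets $S$ exactly once in any $q$ consecutive times during which the slow variable stays in one interval $[0,a]+m/q$.

\begin{proof}[Proof of Lemma~\ref{lem:steps}]
Statement (i) is immediate from \eqref{eq:slow}. For (ii), suppose that $\eps>0$ and $x+q\eps>a$. The orbit returns at a time $j$ with $x+j\eps\in[1/q,1/q+q\eps)$, and its new abscissa is $x+j\eps-1/q$. This gives the stated duration and end points. The case $\eps<0$ is symmetric.

For the first statement, by compactness it is enough to consider heights near a non-resonant $y_0$. If $f(y_0)$ is irrational, or has denominator $q>1/a$, then finitely many of its multiples divide the circle into arcs shorter than $a$. This persists for nearby heights. If $f(y_0)$ has denominator $q=1/a$, then for $y$ near $y_0$ the first $2q$ multiples of $f(y)$ divide the circle into arcs of length at most $a$. In either case every orbit meets $[0,a]$ within a bounded time.
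\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
We treat $E_n\cap P$, on which $H^n=F^n$; the other part is symmetric. By Lemma~\ref{lem:steps} and \eqref{eq:slow}, for large $n$ this set lies within $\cO(1/n)$ of the resonant heights. Near one such height write $x=s+r/q$, with $s\in[a/2,a/2+1/q)$ and $0\leqs r<q$, and put $t=s+n\eps$.

If both $s$ and $t$ lie in $(a,1/q)$, the point is in $E_n$. Conversely, for a point of $E_n$ both lie within $q|\eps|$ of this interval. So up to a set of area $\cO(n^{-2})$, we may integrate over $(s,t)\in\Delta(y_*)$ for each $r$. The restrictions at $y_*=0$ and $y_*=b$ record the sign of $\eps$.

The change of variables $(s,y)\mapsto(s,t)$ has Jacobian $nf'(y)=nf'(y_*)(1+\cO(1/n))$. By \eqref{eq:slow}, the integrand is
$$
\psi\Big(s+\frac rq,y\Big)\,\vphi\Big(t+\frac{r+np}q,y\Big).
$$
Replacing $y$ by $y_*$ changes it by $\cO(\|\vphi\|_\alpha\|\psi\|_\alpha n^{-\alpha})$. Summing over $r$ and $y_*$ gives $B_n^F/n$, with the stated error.
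\end{proof}

\end{document}
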